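\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\title{The Singular Term and the Optimal Number of Image Charges for the Conductivity Equation in the Presence of Arbitrarily Many Adjacent Disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kang, Lim and Yun showed that the field outside two adjacent perfectly conducting disks is that of two point charges, up to a bounded remainder. We extend this characterization to any number of disks with arbitrary radii and distances, and to any accuracy. For $N$ disks of radii at least $r$ in the unit disk, the field is represented with uniform error $\delta$ by $O(NL\log L)$ point charges and multipoles, where $L=\log(16+1/(\delta r\sqrt N))$. The constant is absolute, so the number does not grow as the disks come into contact. We prove that this order is optimal in $N$, $r$ and $\delta$ simultaneously. In the energy norm the optimal order does not depend on the radii either. The same results hold for insulated disks.
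\end{abstract}

\section{Introduction}

In a densely packed fiber composite each inclusion may almost touch several others, and their sizes may be very different. If the inclusions are perfect conductors or insulators, the gradient of the potential can be very large in each narrow region. To understand this field, and to compute it, one wants to describe it by a small number of explicit functions, with an error which does not deteriorate as the gaps close.

For two inclusions at distance $\ep$ much is known. In two dimensions the gradient blows up at the rate $\ep^{-1/2}$ \cite{AKL,Y}. Kang, Lim and Yun \cite[Theorem 2.1]{KLY} proved that for two perfectly conducting disks of radii $r_1,r_2$ in a background potential $H$, the solution is
\begin{equation}\label{KLY}
u=ah+b,\qquad a=\frac{4\pi r_1r_2}{r_1+r_2}({\bf n}\cdot\nabla H)({\bf p}).
\end{equation}
Here $h$ is the potential of two opposite point charges found in \cite{LY} (the function $h_{12}$ in \eqref{hij} below), ${\bf n}$ is the unit vector from the first center to the second, ${\bf p}$ is the midpoint of the gap, and $\nabla b$ is bounded on bounded sets independently of $\ep$. The singular term has since been identified for two strictly convex inclusions \cite{ACKLY,LLY}, two balls \cite{KLY2}, and two disks of finite conductivity \cite{LYu}. We refer to \cite{DY} for a recent survey. For several inclusions of fixed shapes, gradient estimates were obtained in \cite{BLY} and leading order asymptotics in \cite{Gorb}. Lim and Yun \cite{LY2} showed that a small disk between two large ones amplifies the field, so the radii cannot be ignored.

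Representations by image charges are also used in computation. Cheng and Greengard \cite{CG} treat many disks by repeated reflection of multipoles, and the number of reflections grows as the gaps close. Crowdy, Tanveer and DeLillo \cite{CTD} proved, for two equal disks in a uniform field, that the Laurent coefficients decay faster than any power of the index once logarithmic terms are removed. Sources clustered near the contact points have been very effective in numerical work on Stokes flow \cite{BBT}. We are not aware of an earlier convergence theorem which is uniform in the configuration of the disks, or of a lower bound for the number of sources.

The aim of this paper is to provide both. For any $N$ disks of radii at least $r$ in the unit disk, and any $\delta\in(0,1]$, we show that
\begin{equation}\label{intro}
u=H+\sum a_{ij}h_{ij}+P+b,\qquad |\nabla b|\le\delta
\end{equation}
everywhere outside the disks, if $H$ is normalized. The sum has $O(N)$ terms of the same kind as in \eqref{KLY}, and it carries all of the blow-up caused by the gaps. The function $P$ consists of at most
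\begin{equation}\label{count}
CNL\log L,\qquad L=\log\Big(16+\frac1{\delta r\sqrt N}\Big),
\end{equation}
point charges and multipoles, where $C$ is an absolute constant. Thus \eqref{KLY} is improved in three ways: the number of disks is arbitrary, the dependence on the geometry is explicit, and the bounded remainder becomes arbitrarily small at a cost independent of the gaps. We then show that \eqref{count}, including the factor $\log L$, is optimal for all $N\ge5$, $r\le c/\sqrt N$ and $\delta\le1$. This is so even if the background field is uniform and the sources may be placed anywhere. Note that $r\le1/\sqrt N$ always holds.

Several tools are taken from earlier work: the method of images, the exponential decay of a harmonic function which vanishes on both sides of a narrow region (see \cite{KLeeY,LLBY}), multipole expansions \cite{GR}, and the geometric clustering of poles (see \cite{GT}). The lower bound uses Gonchar's principle \cite{Gon} that the capacity of a condenser bounds from below the degree of a rational function which is small on one plate and large on the other. The new steps are a count of the images in the hyperbolic metric of each disk, their doubly exponential decay in that metric, and the use of three almost touching disks to produce the condenser.

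We prove \eqref{intro} in Section 2 and its optimality in Section 3. Insulators and bounded domains are treated in Section 4. In Section 5 we show that the factors $a_{ij}$ can be found from a problem whose number of unknowns is independent of the gaps.

\section{Perfect conductors in the free space}

We identify $\RR^2$ with $\CC$, write $z=x_1+\ii x_2$, and put $D_t=B(0,t)$. For a real function $v$ let $v'=\p_1v-\ii\p_2v$. Then $|v'|=|\nabla v|$, and $v'$ is holomorphic where $v$ is harmonic. The letters $C$ and $c$ denote positive \emph{absolute} constants unless otherwise stated.

Let $B_j=B(c_j,r_j)\subset D_1$, $j=1,\dots,N$, be disks with disjoint closures and $r_j\ge r$. Let $\Om=\CC\setminus\bigcup_j\overline{B_j}$, and let $\nu$ be the normal pointing out of the disks. For an entire harmonic function $H$ we put $\|H\|=\|\nabla H\|_{L^\infty(D_4)}$ and consider the continuous solution to
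\begin{equation}\label{main}
\begin{cases}
\Delta u=0&\text{in }\Om,\\
u=\lambda_j\ (\text{constant})&\text{on }\overline{B_j},\quad j=1,\dots,N,\\
\int_{\p B_j}\p_\nu u\,ds=0,&j=1,\dots,N,\\
u-H=O(|z|^{-1})&\text{as }|z|\to\infty.
\end{cases}
\end{equation}
Normal derivatives are taken from $\Om$. By the jump relation and Liouville's theorem,
\begin{equation}\label{layer}
u=H+\sum_j\Scal_j,\qquad \Scal_j(z)=\frac1{2\pi}\int_{\p B_j}\log|z-y|\,\p_\nu u(y)\,ds(y).
\end{equation}

For $i\ne j$ let $p_{ij}\in B_i$ and $p_{ji}\in B_j$ be the two points which are symmetric with respect to both circles, and let
\begin{equation}\label{hij}
h_{ij}(z)=\frac1{2\pi}\log\frac{|z-p_{ij}|}{|z-p_{ji}|},\qquad
s_{ij}=\cosh^{-1}\frac{|c_i-c_j|^2-r_i^2-r_j^2}{2r_ir_j}.
\end{equation}
The function $h_{ij}$ is constant on both circles, and $h_{ij}|_{\p B_j}-h_{ij}|_{\p B_i}=s_{ij}/2\pi$. We call $B_i$ and $B_j$ \emph{adjacent}, and write $i\sim j$, if $s_{ij}\le1/4$. The singular term is
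\begin{equation}\label{g}
g=\sum_{i<j,\ i\sim j}a_{ij}h_{ij},\qquad a_{ij}=\frac{2\pi(\lambda_j-\lambda_i)}{s_{ij}}.
\end{equation}
A \emph{multipole sum} with $\sum_qn_q$ terms is a function
$$
P(z)=\sum_q\Big(\beta_{q,0}\log|z-q|+\operatorname{Re}\sum_{k=1}^{n_q-1}\frac{\beta_{q,k}}{(z-q)^k}\Big),\qquad \beta_{q,0}\in\RR,\quad\beta_{q,k}\in\CC,
$$
where $q$ runs over a finite subset of $\bigcup_jB_j$. Then $P'$ is rational of degree at most $\sum_qn_q$. Finally, let
$$
\Phi(t)=\log(16+t)\,\log\log(16+t),\qquad t\ge0.
$$
This function is increasing and concave, and $\Phi(2t)\le C\Phi(t)$.

Our first main result is the following.

\begin{thm}\label{upper}
Let $u$ be the solution to \eqref{main} and let $0<\delta\le1$.
\begin{itemize}
\item[\rm(i)] There are at most $CN$ adjacent pairs, and
$$
\|\nabla(u-H-g)\|_{L^\infty(\Om)}\le Cr^{-1}\sqrt{\log(2N)}\,\|H\|.
$$
\item[\rm(ii)] There is a multipole sum $P$ with at most $CN\Phi\big(1/(\delta r\sqrt N)\big)$ terms such that
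$$
u=H+g+P+b\quad\text{in }\Om,\qquad \|\nabla b\|_{L^\infty(\Om)}\le\delta\|H\|.
$$
\item[\rm(iii)] If $L^\infty(\Om)$ is replaced by $L^2(\Om)$ in {\rm(ii)}, then $CN\Phi(1/\delta)$ terms suffice.
\end{itemize}
In {\rm(ii)} and {\rm(iii)} the points $q$ and the orders $n_q$ do not depend on $H$, and $P$ is linear in $H$.
\end{thm}

Some comments are in order. If $N=2$, then $\lambda_2-\lambda_1=H(p_{21})-H(p_{12})$; see \cite{KLY}. For fixed radii this gives $a_{12}=a+O(\sqrt\ep)$, while $\nabla h_{12}=O(\ep^{-1/2})$. So (i) contains \eqref{KLY}. For fixed $N$ and $r$, part (ii) says that the error with $n$ terms decays like $\exp(-cn/(N\log n))$ as $n\to\infty$, uniformly in the gaps, although $\nabla u$ itself is not uniformly bounded. We will see that (ii) and (iii) are optimal. We make no such claim for the gradient bound in (i).

The proof rests on Proposition \ref{images}, which represents $u-H-g$ exactly as the potential of rapidly decaying charges along $O(N)$ circular arcs. We begin by constructing the arcs.

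\subsection{Location of the images}

Fix $j$. We give both $B_j$ and $X_j=(\CC\cup\{\infty\})\setminus\overline{B_j}$ the hyperbolic metric
$$
\frac{2r_j|dz|}{\big||z-c_j|^2-r_j^2\big|}.
$$
The distance is denoted by $\rho=\rho_j$ and closed balls by $\BB(y,t)$. The reflection $y\mapsto y^*$ in $\p B_j$ is an isometry from $X_j$ onto $B_j$, and
$$
\BB(\infty,\log3)=\{|z-c_j|\ge2r_j\}\cup\{\infty\}.
$$
In $X_j$ the density of the metric is at most $1/\dist(z,B_j)$. In $B_j$ it lies between $1/d$ and $2/d$, where $d(y)=\dist(y,\p B_j)$. Integrating the lower bound, we get for $y,q\in B_j$, $t=\rho(y,q)$ and $z\notin B_j$,
\begin{equation}\label{distort}
|y-q|\le(e^t-1)d(q),\qquad d(y)\le e^td(q),\qquad |z-y|\le e^t|z-q|.
\end{equation}
For $y\in X_j$ we have $1/d(y^*)=1/r_j+1/\dist(y,B_j)$. Hence
\begin{equation}\label{refl}
d(y^*)\ge \frac r2\ \text{ if }\dist(y,B_j)\ge r,\qquad |y-y^*|<3d(y^*)\ \text{ if }|y-c_j|<2r_j.
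\end{equation}

For $i\ne j$ put $s=s_{ij}$ and
$$
\zeta=\zeta_{ij}=\kappa\,\frac{z-p_{ij}}{z-p_{ji}},
$$
where $\kappa>0$ is chosen so that $|\zeta|=1$ on $\p B_j$. Then $\zeta$ maps $X_j$ onto the unit disk and $B_i$ onto $\{|\zeta|<e^{-s}\}$, and $\zeta(\infty)=\kappa\in(e^{-s},1)$. Thus $\overline{B_i}$ is the ball in $X_j$ with center $p_{ij}$ and radius $\log\coth(s/2)$. This radius is greater than $2$ if $i\sim j$, and less than $3$ otherwise. Since the disks are disjoint, comparison of hyperbolic areas shows that
\begin{equation}\label{few}
\text{a ball of radius $2$ in $X_j$ meets at most $C$ of the disks $\overline{B_i}$, $i\sim j$.}
\end{equation}

Let $i\sim j$, and let $y_\theta\in\p B_i$ be the point where $\zeta=e^{-s+\ii\theta}$. Angles are taken in $\RR/2\pi\mathbb Z$, with distance $|\theta-\varphi|$. The distance formula in the unit disk gives $\sinh\frac12\rho(y_\theta,y_\varphi)=\sin(\frac12|\theta-\varphi|)/\sinh s$. Therefore
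\begin{equation}\label{angle}
e^{\rho(y_\theta,y_\varphi)}\le\Big(1+\frac{|\theta-\varphi|}s\Big)^2,\qquad
\rho(y_\theta,y_\varphi)\ge c\ \text{ if }|\theta-\varphi|\ge s.
\end{equation}

\begin{lem}\label{cross}
Let $i\sim j$, $e^{-s}\le|\zeta(y)|<1$ and $\arg\zeta(y)=\theta$. If $|\theta|\ge s$, then $|y^*-y_\theta^*|\le6d(y_\theta^*)$, and hence $d(y^*)\le7d(y_\theta^*)$. If $|\theta|\ge3s$, then also $|y-c_j|<2r_j$.
\end{lem}

\begin{proof}
The function $\phi(z)=r_j/(z-c_j)$ equals $(\zeta-\kappa)/(1-\kappa\zeta)$ up to a constant factor of modulus one, and $z^*=c_j+r_j\overline{\phi(z)}$. Put $\zeta_1=\zeta(y)$ and $\zeta_2=\zeta(y_\theta)$. Then $|\zeta_1-\zeta_2|\le1-|\zeta_2|\le s$ and $|1-\kappa\zeta_1|\ge\sin s\ge s/2$, so $|1-\kappa\zeta_2|\le3|1-\kappa\zeta_1|$. It follows that
$$
|\phi(y)-\phi(y_\theta)|=\frac{(1-\kappa^2)|\zeta_1-\zeta_2|}{|1-\kappa\zeta_1||1-\kappa\zeta_2|}
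\le3\frac{(1-\kappa^2)(1-|\zeta_2|^2)}{|1-\kappa\zeta_2|^2}=3(1-|\phi(y_\theta)|^2).
$$
The right side is at most $6d(y_\theta^*)/r_j$. If $|\theta|\ge3s$, then
$$
1-|\phi(y)|^2=\frac{(1-\kappa^2)(1-|\zeta_1|^2)}{|1-\kappa\zeta_1|^2}\le\frac{4s^2}{\sin^23s}<\frac34,
$$
so $|\phi(y)|>1/2$.
\end{proof}

Put $c_0=\infty$. Let $\Ncal_j$ be a maximal subset of $\{c_k:0\le k\le N,\ k\ne j\}$ with mutual $\rho_j$-distances at least $1$. For $i\sim j$ let $\Theta_{ij}$ be a maximal subset of $\{\arg\zeta_{ij}(c_k):0\le k\le N,\ k\ne i,j\}$ which contains $0=\arg\zeta_{ij}(c_0)$ and has mutual distances at least $s_{ij}$. Let $\Gamma_j$ consist of the following geodesic segments $\gamma:[0,T_\gamma]\to X_j$, parametrized by arclength:
\begin{itemize}
\item the points of $\Ncal_j$, with $T_\gamma=0$;
\item the segments from $y_\theta\in\p B_i$ to $p_{ij}$, for $i\sim j$ and $\theta\in\Theta_{ij}$.
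\end{itemize}
Let $\Gamma$ be the disjoint union of the $\Gamma_j$. For $\gamma\in\Gamma_j$ put
$$
q_\gamma=\gamma(0)^*\in B_j,\qquad d_\gamma=d(q_\gamma),\qquad W_\gamma=B(q_\gamma,d_\gamma/2).
$$
A single family $\Gamma_j$ may have about $N$ members. The next lemma shows that all the families together have no more than that, up to a constant factor.

\begin{lem}\label{arcs}
We have $N\le\#\Gamma\le CN$ and $d_\gamma\ge cr$. No point belongs to $W_\gamma$ for more than $C$ segments $\gamma$.
\end{lem}

\begin{proof}
Each $\Ncal_j$ is nonempty, so $\#\Gamma\ge N$. We first prove
\begin{equation}\label{net}
\sum_j\#\Ncal_j\le CN.
\end{equation}
Order the disks so that $r_1\ge\dots\ge r_N$. Put $d_{kj}=\dist(c_k,B_j)$ and $\ell_k=\min_{1\le m<k}|c_k-c_m|$. Let $A_j$ be the hyperbolic area of $\bigcup_{k\ne j}\BB(c_k,1)\subset X_j$, so that $\#\Ncal_j\le CA_j$.

We add these balls in the order $k=0,1,\dots$. Those with $d_{kj}\ge r_j$, which include all those with $k<j$, lie in $\BB(\infty,1+\log3)$ and contribute at most $C$ in total. Any other ball adds at most $C\min(1,\ell_k/d_{kj})$ to the area. Indeed, suppose that $\ell_k=|c_k-c_m|\le d_{kj}/2$ with $m<k$. Then $m\ne j$ and $\rho(c_k,c_m)\le2\ell_k/d_{kj}$, so the new part lies in $\BB(c_m,1+2\ell_k/d_{kj})\setminus\BB(c_m,1)$. Thus
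$$
\sum_jA_j\le CN+C\sum_{k=2}^N\ \sum_{j<k,\ d_{kj}<r_j}\frac{\ell_k}{\max(\ell_k,d_{kj})}.
$$
Fix $k$, and consider the indices $j$ in the inner sum with $t\le\max(\ell_k,d_{kj})<2t$. For these, $2r_j>|c_k-c_j|\ge\max(\ell_k,d_{kj})\ge t$. So $B_j$ contains a disk of radius $t/2$ lying in $B(c_k,3t)$, and there are at most $36$ such $j$. Taking $t=\ell_k,2\ell_k,4\ell_k,\dots$, we see that the inner sum is at most $72$. This proves \eqref{net}.

For $i\sim j$ let $n_{ij}$ be the number of points of $\Ncal_j$ within $\rho_j$-distance $2$ of $\overline{B_i}$. By \eqref{few}, $\sum_{i\sim j}n_{ij}\le C\#\Ncal_j$ for each $j$. Let $\theta=\arg\zeta(c_k)\in\Theta_{ij}$. If $|\zeta(c_k)|\le e^{-s/2}$, then
$$
\rho_j(c_k,y_\theta)\le\log\frac{\coth(s/4)}{\coth(s/2)}\le\log2,
$$
so $y_\theta$ is within distance $2$ of $\Ncal_j$. By \eqref{angle} there are at most $Cn_{ij}$ such angles. For the other angles we exchange $i$ and $j$ and use $\zeta_{ji}=e^{-s}/\zeta_{ij}$. Hence $\#\Theta_{ij}\le C(n_{ij}+n_{ji})$, and $\#\Gamma\le CN$ follows from \eqref{net}.

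By \eqref{refl}, $d(c_k^*)\ge r/2$ for $k\ne j$. The same holds for $y_0$, which is the point of $\p B_i$ farthest from $B_j$. If $\theta=\arg\zeta(c_k)\in\Theta_{ij}\setminus\{0\}$, then $|\theta|\ge s$, and Lemma \ref{cross} gives $d(y_\theta^*)\ge d(c_k^*)/7$. So $d_\gamma\ge r/14$.

Finally, $W_\gamma\subset\BB(q_\gamma,2)\subset B_j$ for $\gamma\in\Gamma_j$. By \eqref{few}, \eqref{angle} and the choice of $\Ncal_j$, a ball of radius $2$ in $X_j$ contains $\gamma(0)$ for at most $C$ segments $\gamma\in\Gamma_j$. This gives the last assertion.
\end{proof}

\subsection{Local size of the solution}

For $y\in\bigcup_jB_j$ define
$$
M(y)=\sup_{\|H\|\le1}\ \sup_{t\ge d(y)}\ \frac1t\osc_{B(y,t)\cap D_2}u,\qquad \omega(y)=d(y)M(y),
$$
and put $\omega_\gamma=\omega(q_\gamma)$. These quantities depend only on the disks. Let $y,q\in B_j$, $\rho=\rho(y,q)$ and $t\ge d(y)$. By \eqref{distort}, $B(y,t)\subset B(q,e^\rho t)$ and $e^\rho t\ge d(q)$. Hence
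\begin{equation}\label{slow}
M(y)\le e^{\rho(y,q)}M(q),\qquad\omega(y)\le e^{2\rho(y,q)}\omega(q).
\end{equation}
Since $B(c_j,2r_j)\subset D_2$, \eqref{refl} shows that, for $\|H\|\le1$,
\begin{equation}\label{point}
|u(y)-\lambda_j|\le3\omega(y^*),\qquad y\in X_j\setminus\BB(\infty,\log3).
\end{equation}

\begin{lem}\label{energy}
We have $\sum_{\gamma\in\Gamma}\omega_\gamma^2\le C$.
\end{lem}

\begin{proof}
Let $v=u-H$ and $\phi=\chi\,(H-H(0))$, where $\chi\in C_0^\infty(D_2)$ equals $1$ on $D_1$. The measure $\Delta v$ is carried by the circles and has mass zero on each of them. The function $v+\phi$ is constant on each disk and decays at infinity. So $\int_\CC\nabla v\cdot\nabla(v+\phi)=0$, whence $\|\nabla v\|_{L^2}\le\|\nabla\phi\|_{L^2}$ and
\begin{equation}\label{L2}
\|\nabla u\|_{L^2(D_3)}\le C\|\nabla H\|_{L^\infty(D_3)}.
\end{equation}

Next, $u$ attains its extrema over any closed disk $\overline B$ on $\p B$. Suppose that the maximum is not attained on $\p B$. It cannot be attained in $\Om$, since $\Om$ is connected and $u$ is not constant. So it is attained on some $\overline{B_j}$, which must lie in $B$. Hopf's lemma then contradicts the flux condition. The minimum is treated in the same way. Consequently
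\begin{equation}\label{mono}
\osc_{B(y,t)}u\le\int_{\p B(y,t')}|\nabla u|\,ds\qquad\text{for almost every }t'\ge t.
\end{equation}
Integration in $t'$ gives $\osc_{B(y,t)}u\le t^{-1}\int_{B(y,2t)}|\nabla u|$ and $\osc_{D_2}u\le\int_{D_3}|\nabla u|$.

If $\|H\|\le1$, then $H'=\sum_k\alpha_kz^k$ with $|\alpha_k|\le4^{-k}$. Let $u_k$ and $\hat u_k$ be solutions corresponding to $H'=z^k$ and $H'=\ii z^k$. By \eqref{L2},
$$
1_{D_3}|\nabla u|\le G:=1_{D_3}\sum_{k\ge0}4^{-k}(|\nabla u_k|+|\nabla\hat u_k|),\qquad\|G\|_{L^2}\le C.
$$
We use the first oscillation bound for $t\le1$ and the second for $t>1$, and obtain $M\le C\Mcal G$, where $\Mcal$ is the Hardy--Littlewood maximal operator. By \eqref{slow}, $\omega_\gamma^2\le C\int_{W_\gamma}M^2$. The lemma follows from the bounded overlap of the $W_\gamma$ and the boundedness of $\Mcal$ on $L^2$.
\end{proof}

\subsection{Decay of the images}

\begin{prop}\label{images}
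Let $\|H\|\le1$. For $\gamma\in\Gamma_j$ and integers $0\le m\le T_\gamma$, there are real measures $\mu_{\gamma,m}$ supported in $\BB(\gamma(m)^*,C)\subset B_j$, depending linearly on $H$, such that
\begin{equation}\label{rep}
u(z)=H(z)+g(z)+\frac1{2\pi}\sum_{\gamma\in\Gamma}\sum_m\int\log|z-y|\,d\mu_{\gamma,m}(y),\qquad z\in\Om.
\end{equation}
Their total variations satisfy
\begin{equation}\label{mass}
\|\mu_{\gamma,m}\|\le C\omega_\gamma\exp(-ce^m).
\end{equation}
\end{prop}

\begin{proof}
Fix $j$. We continue $u$ into the disks adjacent to $B_j$, cut it off near its singularities, and apply Green's formula in $X_j$.

\medskip\noindent{\it Step 1: continuation.}
Let $i\sim j$, and let $Y_i$ be the closed $3s$-neighborhood of $\Theta_{ij}$. For $1\le k\le N$, $k\ne i,j$, the set $\zeta(\overline{B_k})$ is a Euclidean disk in the annulus $e^{-s}<|\zeta|<1$. Its diameter is at most $s$, so $\arg\zeta$ varies on it by at most $se^s\le2s$. Hence $\arg\zeta\in Y_i$ on $\overline{B_k}$.

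Let $(\theta_-,\theta_+)$ be a component of the complement of $Y_i$. The sector $e^{-s}<|\zeta|<1$, $\theta_-<\arg\zeta<\theta_+$, is then contained in $\Om$. Put
$$
l_i=\frac{a_{ij}}{2\pi}\log|\zeta|,\qquad v_i=u-\lambda_j-l_i.
$$
The function $v_i$ is harmonic in the sector and vanishes where $|\zeta|=1$ or $|\zeta|=e^{-s}$. Let $y$ lie on one of the sides $\arg\zeta=\theta_\pm$. Since $0\in\Theta_{ij}$, we have $|\theta_\pm|\ge3s$. Lemma \ref{cross} and \eqref{refl} give $y\in D_2$ and $|y-y_{\theta_\pm}^*|\le27d(y_{\theta_\pm}^*)$. So $|u(y)-\lambda_j|\le C\omega(y^*_{\theta_\pm})$. The choice $y=y_{\theta_\pm}$ gives the same bound for $|\lambda_i-\lambda_j|$, and hence for $|l_i|$ and $|v_i|$ on that side.

Write $\theta=\arg\zeta$, and let $t_\pm$ be the length of the subarc from $\theta$ to $\theta_\pm$ divided by $s$. The functions $e^{-t_\pm}\cos(s^{-1}\log|\zeta|)$ are harmonic in the sector, and the cosine is at least $\cos1$ there. By the maximum principle,
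$$
|v_i|\le C\sum_\pm\omega(y^*_{\theta_\pm})e^{-t_\pm}.
$$
By \eqref{angle} and \eqref{slow}, $\omega(y^*_{\theta_\pm})\le(1+t_\pm)^4\omega(y_\theta^*)$. Therefore
\begin{equation}\label{decay}
|v_i|\le C\omega(y_\theta^*)\exp\Big(-\frac{\dist(\theta,Y_i)}{2s}\Big).
\end{equation}
Odd reflections in the circles $|\zeta|=e^{-s},e^{-2s},\dots$ extend $v_i$ harmonically to $\{0<|\zeta|<1,\ \arg\zeta\notin Y_i\}$. They preserve $\theta$, so \eqref{decay} remains valid.

Let $\Sigma\subset X_j$ be the union of $\BB(\infty,\log3)$, the disks $\overline{B_k}$, $k\ne j$, which are not adjacent to $B_j$, and the sets
$$
\{p_{ij}\}\cup\{y\in\overline{B_i}:\arg\zeta_{ij}(y)\in Y_i\},\qquad i\sim j.
$$
The set $\Sigma$ is compact and lies within distance $C$ of the segments in $\Gamma_j$. Indeed, the sets of the first two kinds have diameter less than $6$ and contain some $c_k$. For the third kind, an arc of angle $3s$ on a circle $|\zeta|=\text{const}\le e^{-s}$ has hyperbolic length at most $3s/\sinh s\le3$. The function
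$$
\tilde u=u-\lambda_j\ \text{ in }\Om\setminus\Sigma,\qquad \tilde u=l_i+v_i\ \text{ in }\overline{B_i}\setminus\Sigma\quad(i\sim j)
$$
is harmonic in $X_j\setminus\Sigma$.

Let $\tau(y)$ be the $\rho$-distance from $y$ to $X_j\setminus\bigcup_{i\sim j}B_i$. In $\overline{B_i}$ we have $e^\tau=\coth(s/2)(1-|\zeta|)/(1+|\zeta|)$, so $1-|\zeta|\ge cse^\tau$. Suppose that $y\in\overline{B_i}$ and $\rho(y,\Sigma)\ge1$. Moving along the circle $|\zeta|=|\zeta(y)|$, on which the length element is at most $d\theta/(1-|\zeta|)$, we see that $\dist(\theta,Y_i)\ge1-|\zeta(y)|$. Also $\rho(y,y_\theta)=\tau(y)$. So \eqref{slow} and \eqref{decay} yield, after decreasing $c$ to absorb a factor $e^{2\tau}$,
\begin{equation}\label{double}
|v_i(y)|\le C\omega(y^*)\exp(-ce^{\tau(y)})\qquad\text{if }y\in\overline{B_i},\ \rho(y,\Sigma)\ge1.
\end{equation}

\medskip\noindent{\it Step 2: cut-off.}
Choose a smooth function $\chi$ on $X_j$ which is $0$ where $\rho(\cdot,\Sigma)\le2$ and $1$ where $\rho(\cdot,\Sigma)\ge3$. For $i\sim j$ choose a smooth function $\psi_i$ supported in $B_i$ which is $1$ on $B_i\cap\{\tau\ge1\}$. By mollifying indicator functions with a fixed radial kernel, we may arrange that these functions and their hyperbolic gradients and Laplacians are bounded by $C$. Put
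$$
w=\chi\tilde u+(1-\chi)\sum_{i\sim j}\psi_il_i.
$$
Then $w=u-\lambda_j$ near $\p B_j$, $w=l_i$ near $p_{ij}$, and $w=0$ near $\infty$. Hence, as measures,
$$
\Delta w=\sum_{i\sim j}a_{ij}\delta_{p_{ij}}+f\,dA,
$$
where $dA$ is the hyperbolic area and $f$ is smooth and supported in $\{\rho(\cdot,\Sigma)\le3\}$. We claim that
\begin{equation}\label{f}
|f(y)|\le C\omega(y^*)\exp(-ce^{\tau(y)}).
\end{equation}

In $B_i\cap\{\tau>1\}$ we have $w=l_i+\chi v_i$. There \eqref{f} follows from \eqref{double}, \eqref{slow}, and the gradient estimate for harmonic functions on hyperbolic balls of radius $1/2$.

Now consider the set $\{\tau\le1\}$. Every $y\in\p B_i$, $i\sim j$, is an endpoint of a geodesic segment of length $4$ in $\overline{B_i}$. This segment cannot be contained in $\BB(\infty,\log3)$, so \eqref{point} and \eqref{slow} give $|\lambda_i-\lambda_j|\le C\omega(y^*)$. The function $l_i$ is harmonic and of one sign in $X_j\setminus\{p_{ij}\}$, and equals $\lambda_i-\lambda_j$ on $\p B_i$. Since $\rho(p_{ij},\p B_i)>2$, Harnack's inequality gives $|l_i(y)|\le C\omega(y^*)$ whenever $\rho(y,\p B_i)\le3/2$. Together with \eqref{point} and \eqref{double}, this shows that $|\tilde u(y)|\le C\omega(y^*)$ if $\tau(y)\le3/2$ and $\rho(y,\Sigma)\ge1$. Applying the same gradient estimate to $l_i$ and $\tilde u$, we obtain \eqref{f} on $\{\tau\le1\}$.

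\medskip\noindent{\it Step 3: Green's formula.}
For $z\in\Om$, the function $y\mapsto\log|z-y^*|$ is harmonic near $\overline{X_j}$ and equals $\log|z-y|$ on $\p B_j$. On this circle $w=0$ and $\p_\nu w=\p_\nu u$. Since $p_{ij}^*=p_{ji}$, Green's formula gives
$$
\Scal_j(z)=-\sum_{i\sim j}\frac{a_{ij}}{2\pi}\log|z-p_{ji}|-\frac1{2\pi}\int_{X_j}\log|z-y^*|\,f(y)\,dA(y).
$$
As $a_{ji}=-a_{ij}$, the first terms on the right add up to $g$ when we sum over $j$.

Partition $\{\rho(\cdot,\Sigma)\le3\}$ into Borel sets $E_{\gamma,m}\subset\BB(\gamma(m),C)$, where $\gamma\in\Gamma_j$ and $0\le m\le T_\gamma$. Let $\mu_{\gamma,m}$ be the image of $-1_{E_{\gamma,m}}f\,dA$ under $y\mapsto y^*$. Then \eqref{rep} follows from \eqref{layer}. On $E_{\gamma,m}$ we have $\tau\ge m-C$ and $\omega(y^*)\le Ce^{2m}\omega_\gamma$. So \eqref{f} implies \eqref{mass}. The cut-off functions and the partition do not depend on $H$, so the measures are linear in $H$.
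\end{proof}

\subsection{Proof of Theorem \ref{upper}}

We may assume that $\|H\|\le1$. Let $z\in\Om$, and note that $|z-q_\gamma|\ge d_\gamma$ for all $\gamma$.

Each adjacent pair contributes at least one segment to $\Gamma$, so there are at most $CN$ such pairs. By Proposition \ref{images}, \eqref{distort} and Lemma \ref{energy},
$$
|\nabla(u-H-g)(z)|\le C\sum_\gamma\frac{\omega_\gamma}{|z-q_\gamma|}\le C\Big(\sum_\gamma|z-q_\gamma|^{-2}\Big)^{1/2}.
$$
If $|z-q_\gamma|\le t$, then $W_\gamma\subset B(z,2t)$. By Lemma \ref{arcs} this happens for at most $Ct^2/r^2$ segments. So the $k$-th smallest of the numbers $|z-q_\gamma|$ is at least $cr\sqrt k$, and the last sum is at most $Cr^{-2}\log(2N)$. This proves (i).

For a real measure $\mu$ and a point $q$, expand $\int\log|z-y|\,d\mu(y)$ in powers of $y-q$ and keep the powers below $n$. This gives a multipole sum with $n$ terms, and the complex gradient of the error is
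\begin{equation}\label{mp}
\int\frac{(y-q)^n}{(z-q)^n(z-y)}\,d\mu(y).
\end{equation}
Let $n_\gamma\ge2$ be integers, to be chosen below, and let $K$ be a large absolute constant.

If $e^m\le Kn_\gamma$, we split $\mu_{\gamma,m}$ into at most $C$ pieces, each supported in a ball $\BB(q,\log\frac32)$ with $\rho(q,q_\gamma)\le m+C$. We expand each piece about its center $q$ with $n=n_\gamma$. On the support, $|y-q|\le d(q)/2\le|z-q|/2$. By \eqref{mp} and \eqref{distort}, the error for each piece is at most
$$
C2^{-n_\gamma}\|\mu_{\gamma,m}\|\frac{d(q)^2}{|z-q|^3}\le C2^{-n_\gamma}e^{5m}\|\mu_{\gamma,m}\|\frac{d_\gamma^2}{|z-q_\gamma|^3}.
$$
If $e^m>Kn_\gamma$, we expand $\mu_{\gamma,m}$ about $q_\gamma$ with $n=2$. All these $m$ together produce only two terms. For each of them the error is at most $Ce^{3m}\|\mu_{\gamma,m}\|d_\gamma^2|z-q_\gamma|^{-3}$. For large $K$,
$$
\sum_{e^m>Kn_\gamma}e^{3m}\exp(-ce^m)\le C2^{-n_\gamma}.
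$$
Let $P$ be the sum of all the expansions, and let $b=u-H-g-P$. Then $P$ has at most $C\sum_\gamma n_\gamma\log n_\gamma$ terms, and \eqref{mass} gives
\begin{equation}\label{err}
|\nabla b(z)|\le C\sum_\gamma2^{-n_\gamma}\omega_\gamma\frac{d_\gamma^2}{|z-q_\gamma|^3}.
\end{equation}

To prove (ii), observe that $\frac12|z-q_\gamma|\le|z-y|\le\frac32|z-q_\gamma|$ for $y\in W_\gamma$. By Lemma \ref{arcs},
$$
\sum_\gamma\frac{d_\gamma^2}{|z-q_\gamma|^3}\le C\int_{|y-z|\ge cr}\frac{dy}{|z-y|^3}\le\frac Cr.
$$
So $|\nabla b|\le\delta$ if we take $n_\gamma=\lceil\log_2(4+K'\omega_\gamma/(\delta r))\rceil$ with a large absolute constant $K'$. By Lemmas \ref{arcs} and \ref{energy}, the average of $\omega_\gamma$ over $\Gamma$ is at most $C/\sqrt N$. By Jensen's inequality, the number of terms is therefore at most
$$
C\sum_\gamma\Phi\Big(\frac{\omega_\gamma}{\delta r}\Big)\le CN\Phi\Big(\frac1{\delta r\sqrt N}\Big).
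$$

To prove (iii), take $n_\gamma=n$ for all $\gamma$. Let $\phi\in L^2(\Om)$ be extended by zero. Summing over dyadic annuli about $q_\gamma$, we have $\int_\Om d_\gamma|z-q_\gamma|^{-3}|\phi|\le C\inf_{W_\gamma}\Mcal\phi$. Hence \eqref{err}, the Cauchy--Schwarz inequality, and Lemmas \ref{arcs} and \ref{energy} give
$$
\int_\Om|\nabla b||\phi|\le C2^{-n}\sum_\gamma\omega_\gamma d_\gamma\inf_{W_\gamma}\Mcal\phi\le C2^{-n}\|\Mcal\phi\|_{L^2}\le C2^{-n}\|\phi\|_{L^2}.
$$
It suffices to take $n=\lceil\log_2(4+K'/\delta)\rceil$. None of our choices depends on $H$, and the theorem is proved.\qed

\section{Optimality of the number of images}

If $H=x_1$, Theorem \ref{upper} approximates $u'$ by the rational function $1+g'+P'$, whose degree obeys the same bound as the number of terms of $P$. Our second main result shows that no rational function does better, wherever its poles are.

\begin{thm}\label{lower}
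There is an absolute constant $c_*>0$ such that the following holds for $N\ge5$ and $H=x_1$.
\begin{itemize}
\item[\rm(i)] Let $0<r\le c_*/\sqrt N$ and $0<\delta\le1$. There are $N$ disks in $D_1$, with disjoint closures and radii at least $r$, such that every rational function $F$ with $\|u'-F\|_{L^\infty(\Om\cap D_1)}\le\delta$ satisfies
$$
\deg F\ge c_*N\Phi\Big(\frac1{\delta r\sqrt N}\Big).
$$
\item[\rm(ii)] Let $0<\delta\le c_*$. There are $N$ disks in $D_1$ with disjoint closures such that every rational function $F$ with $\|u'-F\|_{L^2(\Om\cap D_1)}\le\delta$ satisfies $\deg F\ge c_*N\Phi(1/\delta)$.
\end{itemize}
\end{thm}

In particular, the dependence on the radii cannot be removed from Theorem \ref{upper} (ii), even for $N=5$ and $\delta=1$. We do not assert optimality for $N\le4$.

The examples are made of copies of the \emph{cage}
$$
Q=\overline{B(1,1)}\cup\overline{B(-1,1)}\cup\overline{B(-\sqrt3\,\ii,1)}\subset D_3,
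$$
which consists of three mutually tangent disks. Let $\widehat Q$ be the union of $Q$ and the curvilinear triangle which it encloses. For $0<t\le1/4$ the point $-\ii t$ lies in this triangle, the point $\ii t$ lies outside $\widehat Q$, and the disks $B(\pm\ii t,t^2/3)$ do not meet $Q$. The field vanishes inside a cage. The next lemma shows that it is not too small just outside. By the logarithmic measure of a set of positive numbers we mean the integral of $dt/t$ over it.

\begin{lem}\label{cusp}
Let $R\ge8$. Let $U$ be continuous in $D_R$, zero on $\widehat Q$ and harmonic in $D_R\setminus\widehat Q$, with
$$
\|\nabla U\|_{L^2(D_R\setminus\widehat Q)}\le3R,\qquad\|\nabla U\|_{L^2(D_{R/2}\setminus D_3)}\ge1.
$$
Then $|\nabla U(\ii t)|\ge e^{-C_R/t}$ for all $t\in(0,1/4]$ outside a set of logarithmic measure at most $C_R$, where $C_R$ depends only on $R$.
\end{lem}

\begin{proof}
Constants in this proof may depend on $R$. The function $\xi=e^{-\ii\pi/z}$ maps $B(\ii/2,1/2)\setminus Q$ conformally onto the half disk $\{|\xi|<e^{-\pi},\ \operatorname{Re}\xi>0\}$. As a function of $\xi$, $U$ vanishes continuously on the diameter, so it extends harmonically by odd reflection. Thus $U'(z)=\Psi(\xi)\,d\xi/dz$, where $\Psi$ is holomorphic in $\{|\xi|<e^{-\pi}\}$. By the conformal invariance of the energy, $\|\Psi\|_{L^2}\le C$, and so $|\Psi|\le C$ for $|\xi|\le e^{-2\pi}$.

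Moreover, $\max_{|\xi|\le e^{-4\pi}}|\Psi|\ge c$. If not, Montel's theorem would give a sequence of admissible functions whose complex gradients converge locally uniformly in the connected set $D_R\setminus\widehat Q$ to a holomorphic function vanishing on an open subset. The limit would be zero, contrary to the lower bound on $D_{R/2}\setminus D_3$.

By Jensen's formula, $\Psi$ has $k\le C$ zeros $\xi_1,\dots,\xi_k$ in $\{|\xi|\le e^{-3\pi}\}$. We divide them out and apply Harnack's inequality to the logarithm of the modulus of the quotient. This gives
$$
|\Psi(\xi)|\ge c\prod_{l=1}^k|\xi-\xi_l|,\qquad|\xi|\le e^{-4\pi}.
$$
At $z=\ii t$ we have $\xi=e^{-\pi/t}$ and $|d\xi/dz|\ge\xi$. For each $l$, the inequality $|\xi-\xi_l|<\xi/2$ confines $\pi/t\ge4\pi$ to an interval of length $\log3$, and hence confines $t$ to a set of logarithmic measure at most $1$. For all other $t$ we have $|\nabla U(\ii t)|\ge c\,\xi^{k+1}\ge e^{-C/t}$.
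\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
We will choose a large absolute constant $R$, and then a small absolute constant $\eta_0$. Let $0<\delta\le1$, put
$$
\ell=2r,\qquad\eta=3R\ell\sqrt N,\qquad E=\eta^{-1/2},\qquad T=\log(E/\delta),
$$
and assume that $\eta\le\eta_0$. Then $T\ge\frac12\log(1/\eta_0)$ is as large as we please.

\medskip\noindent{\it Step 1: the configuration.}
Let $u_0$ be the solution for the two disks $B(\pm(\frac14+\eta),\frac14)$ and $H=x_1$. In \eqref{KLY} we have $a=\pi/2$ and $h'=p/(\pi(p^2-z^2))$, where $p=(\eta/2+\eta^2)^{1/2}$. So $|\nabla u_0|=(2\eta)^{-1/2}+O(1)$ in $D_\eta$. For small $\eta_0$ this gives
\begin{equation}\label{E}
E/2\le|\nabla u_0|\le E\quad\text{in }D_\eta.
\end{equation}
Using a square grid, we place $N$ disjoint disks $B(z_k,R\ell)$ in $D_\eta$. Let $n=\lfloor(N-2)/3\rfloor$, so that $n\ge N/7$. For each $k\le n$ we insert the three disks of the cage $z_k+\ell Q$, with the same centers but with radii $(1-\ep)\ell$, where $0<\ep<1/2$. To reach exactly $N$ inclusions we add at most two disks $B(z_k,\ell)$ with $k>n$. Let $u_\ep$ be the solution to \eqref{main} for these $N$ disks.

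Let $\phi=\sum_k\chi_k\,(u_0-u_0(z_k))$, where $\chi_k$ is $1$ on $B(z_k,3\ell)$, is supported in $B(z_k,4\ell)$, and satisfies $|\nabla\chi_k|\le2/\ell$. Then $u_\ep-u_0+\phi$ is constant on each inclusion. The argument which led to \eqref{L2} gives
\begin{equation}\label{pert}
\int_\CC|\nabla(u_\ep-u_0)|^2\le\int_\CC|\nabla\phi|^2\le C_0\,nE^2\ell^2,
\end{equation}
where $C_0$ does not depend on $R\ge8$.

\medskip\noindent{\it Step 2: closing the cages.}
By \eqref{mono}, the Cauchy--Schwarz inequality and \eqref{L2}, we have Lebesgue's estimate
$$
\Big(\osc_{B(y,t)}u_\ep\Big)^2\log\frac1t\le2\pi\int_{B(y,1)}|\nabla u_\ep|^2\le C,\qquad |y|\le1,\quad 0<t<1.
$$
So, along a sequence $\ep\to0$, the functions $u_\ep-u_\ep(0)$ converge uniformly on $\overline{D_1}$ and weakly in $H^1(D_1)$ to a function $u_*$. The limit is continuous, constant on each limiting disk, and harmonic elsewhere. It is therefore constant on each cage, and by the maximum principle also on $z_k+\ell\widehat Q$.

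By \eqref{pert}, at least $3n/4$ of the indices $k\le n$ satisfy
\begin{equation}\label{good1}
\int_{B(z_k,R\ell)}|\nabla(u_*-u_0)|^2\le4C_0E^2\ell^2.
\end{equation}
For such $k$ put $U_k(z)=(u_*(z_k+\ell z)-u_*(z_k))/(E\ell)$. By \eqref{E},
\begin{align*}
\|\nabla U_k\|_{L^2(D_R)}&\le\sqrt\pi R+2\sqrt{C_0},\\
\|\nabla U_k\|_{L^2(D_{R/2}\setminus D_3)}&\ge\tfrac12\sqrt{\pi(R^2/4-9)}-2\sqrt{C_0}.
\end{align*}
We fix $R$ so large that Lemma \ref{cusp} applies to $U_k$. Let $I=[T^{-1/2},1/4]$. We obtain a set $I_k\subset I$ of logarithmic measure at least $\frac12\log T-C$ such that
\begin{equation}\label{inout}
u_*'(z_k-\ii\ell t)=0,\qquad|u_*'(z_k+\ii\ell t)|\ge Ee^{-C\sqrt T},\qquad t\in I_k.
\end{equation}
The points $z_k\pm\ii\ell t$ with $k\le n$ and $t\in I$ form a compact set disjoint from the limiting disks. So we can fix $\ep>0$ such that $|u_\ep'-u_*'|\le\delta$ on this set. This determines the configuration, and we write $u=u_\ep$.

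\medskip\noindent{\it Step 3: the degree.}
We claim that every rational function $F$ with
\begin{equation}\label{hyp}
\|u'-F\|_{L^2(\Om\cap D_\eta)}\le2\delta\eta
\end{equation}
has degree at least $cNT\log T$. By \eqref{hyp}, $F$ has no pole in $\Om\cap D_\eta$. Moreover, at least $3n/4$ of the indices $k\le n$ satisfy
\begin{equation}\label{good2}
\int_{\Om\cap B(z_k,R\ell)}|u'-F|^2\le\frac{16\delta^2\eta^2}n\le C\delta^2\ell^2.
\end{equation}
Let $k$ be one of the at least $n/2$ indices which satisfy both \eqref{good1} and \eqref{good2}. The mean value inequality on $B(z_k\pm\ii\ell t,\ell t^2/3)$ gives $|u'-F|\le C\delta T$ at $z_k\pm\ii\ell t$ for $t\in I$. Recall that $E=\delta e^T$. If $\eta_0$ is small enough, \eqref{inout} therefore yields
\begin{equation}\label{sep}
|F(z_k-\ii\ell t)|\le\delta e^{T/3},\qquad|F(z_k+\ii\ell t)|\ge\delta e^{2T/3},\qquad t\in I_k.
\end{equation}

Let $\Lambda$ be the function $\log(|F|/\delta)$ truncated to the interval $[T/3,2T/3]$. Since $F$ takes almost every value $\deg F$ times, a change of variables gives
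$$
\int_\CC|\nabla\Lambda|^2=\frac{2\pi T}3\deg F.
$$
By \eqref{sep}, $\Lambda$ has oscillation $T/3$ on the circle $|z-z_k|=\ell t$ for every $t\in I_k$. So the integral of $|\nabla\Lambda|^2$ over this circle is at least $cT^2/(\ell t)$. Integrating over the radii and summing over $k$, we get
$$
\frac{2\pi T}3\deg F\ge c\,nT^2\Big(\frac12\log T-C\Big).
$$
This proves the claim, provided that $\eta_0$ is small.

In case (i) we have $\eta\le\eta_0$ if $c_*\le\eta_0/(6R)$, and the hypothesis on $F$ implies \eqref{hyp}. Since $T$ is large and
$$
T\ge\frac12\log\frac1{6R\,\delta r\sqrt N},
$$
we have $T\log T\ge c\,\Phi(1/(\delta r\sqrt N))$, and (i) follows. In case (ii) we choose $r$ so that $\eta=\eta_0$, and apply the construction with $\delta/(2\eta_0)\le1$ in place of $\delta$. Then \eqref{hyp} again follows from the hypothesis, and $T\log T\ge c\,\Phi(1/\delta)$.
\end{proof}

\section{Insulated inclusions and bounded domains}

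As in \cite{AKL,KLY}, the insulated problem reduces to \eqref{main} by harmonic conjugation.

\begin{thm}
Let $u$ be harmonic in $\Om$, with $\p_\nu u=0$ on $\p\Om$ and $u-H=O(|z|^{-1})$. Let $0<\delta\le1$. There are real numbers $\tilde a_{ij}$ and a multipole sum $P$ with at most $CN\Phi(1/(\delta r\sqrt N))$ terms such that
$$
\Big\|u'-H'+\ii\sum_{i<j,\ i\sim j}\tilde a_{ij}h_{ij}'+\ii P'\Big\|_{L^\infty(\Om)}\le\delta\|H\|.
$$
For the norm of $L^2(\Om)$, $CN\Phi(1/\delta)$ terms suffice. Theorem \ref{lower} holds for this problem with $H=x_2$.
\end{thm}

\begin{proof}
The closed form $\operatorname{Re}(\ii u'\,dz)$ vanishes along every circle, because $\p_\nu u=0$. So there is a single-valued harmonic function $\tilde u$ in $\Om$ with $\tilde u'=\ii u'$, and it is constant on each circle. Its flux through $\p B_j$ is $\int_{\p B_j}du=0$. After addition of a constant, $\tilde u$ solves \eqref{main} with a background potential $\widetilde H$ such that $\widetilde H'=\ii H'$. Now apply Theorems \ref{upper} and \ref{lower} to $\tilde u$.
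\end{proof}

Theorem \ref{upper} also applies to boundary value problems. Suppose that $u$ satisfies the first three conditions of \eqref{main} only in $D_5$, as does the solution to a Dirichlet or Neumann problem in a domain containing $D_5$. Then $H:=u-\sum_j\Scal_j$ is harmonic in $D_5$. In $D_{9/2}$ the function $H'$ is the Cauchy integral of $u'$ over $\p D_{9/2}$, so $\|H\|\le C\|\nabla u\|_{L^2(D_5)}$. The proofs in Section 2 use $H$ only in $D_4$, while $u-H=\sum_j\Scal_j$ is defined in the whole plane. Hence Theorem \ref{upper} holds in $\Om\cap D_5$ with this $H$.

\section{Determination of the stress intensity factors}

For $N>2$ we have no closed formula for the factors $a_{ij}$ in terms of $H$. Moreover, \eqref{g} involves division by $s_{ij}$, which tends to zero with the gap. The following estimate shows that the factors can nevertheless be found from a boundary residual, with an error independent of the gaps.

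\begin{prop}\label{stab}
Let $\hat u$ be harmonic near $\overline\Om$, with zero flux through each $\p B_k$ and with $\hat u-H=O(|z|^{-1})$. Let $\hat\lambda_1,\dots,\hat\lambda_N\in\RR$. Let $\mathcal E$ be the Lipschitz constant on $\p\Om$ of the function $\psi$ which equals $\hat u-\hat\lambda_k$ on $\p B_k$. Then for all $i\ne j$,
$$
\Big|a_{ij}-\frac{2\pi(\hat\lambda_j-\hat\lambda_i)}{s_{ij}}\Big|\le\frac{C\mathcal E}r.
$$
\end{prop}

\begin{proof}
We adapt the duality argument of \cite{Y}. Let $\varphi$ be harmonic in $\Om$, constant on each disk and $O(|z|^{-1})$ at infinity, with flux $1$ through $\p B_i$, $-1$ through $\p B_j$, and $0$ through the other circles. By Hopf's lemma, its minimum is attained on $B_i$ and its maximum on $B_j$. Green's formula and the Dirichlet principle in the annulus $e^{-s_{ij}}<|\zeta_{ij}|<1$ give
$$
\osc\varphi=\int_\Om|\nabla\varphi|^2\ge\frac{2\pi}{s_{ij}}(\osc\varphi)^2.
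$$
So $\osc\varphi\le s_{ij}/2\pi$. After subtracting a constant, we extend $\psi$ to a function supported in $D_2$ with Lipschitz constant $C\mathcal E$. By Green's formula, $\int_{\p\Om}(\hat u-u)\p_\nu\varphi\,ds=0$. Hence
$$
\big|(\hat\lambda_j-\hat\lambda_i)-(\lambda_j-\lambda_i)\big|=\Big|\int_{\p\Om}\psi\,\p_\nu\varphi\,ds\Big|\le C\mathcal E\int_{\Om\cap D_2}|\nabla\varphi|.
$$

Let $\sigma(z)$ be the minimum of $r$ and the distance from $z$ to the second nearest disk. Then $B(z,\sigma(z))$ meets at most one inclusion, whose radius is at least $\sigma(z)$. Interior and boundary gradient estimates give $|\nabla\varphi|\le Cs_{ij}/\sigma$. Since $D_2$ is covered by $Cr^{-2}$ disks $B$ of radius $r$, it remains to show that $\int_{\Om\cap B}\sigma^{-1}\le Cr$ for each of them.

The set where $\sigma\ge r/100$ contributes at most $Cr$. Any other point $z\in\Om\cap B$ is within distance $\sigma(z)$ of two inclusions, and at most $C$ pairs of inclusions occur in this way. Such a point lies on a segment which joins the two circles, is parallel to their line of centers, and has length at most $4\sigma(z)$. So the points belonging to a given pair contribute at most $4$ to the integral of $\sigma^{-1}$ along each of these segments. Integration in the transversal direction gives $Cr$, as required.
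\end{proof}

Let $V$ be the linear space spanned by the $h_{ij}$, $i\sim j$, and the multipoles of Theorem \ref{upper} (ii). Let $V_0\subset V$ consist of the functions with zero total charge in each disk. The expansions in the proof of that theorem preserve the charge in each disk, so $u-b\in H+V_0$. Any two points of $\p\Om$ can be joined in $\overline\Om$ by a path at most $\pi/2$ times as long as their distance, obtained from the straight segment by replacing chords with arcs. Hence the choice $\hat u=u-b$, $\hat\lambda_k=\lambda_k$ gives $\mathcal E\le\frac\pi2\delta\|H\|$.

Minimizing $\mathcal E$ over $\hat u\in H+V_0$ and $(\hat\lambda_k)\in\RR^N$ is a convex problem with at most $CN\Phi(1/(\delta r\sqrt N))$ real unknowns. By Proposition \ref{stab}, any minimizer determines all the factors $a_{ij}$ with error at most $C\delta\|H\|/r$, however small the gaps are.

\end{document}
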